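# Optimal risk sharing and equilibria with heterogeneous inverse-S probability weighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents who overweight both the best and the worst outcomes are neither risk averse nor risk seeking. This paper solves the problem of sharing a payoff among such agents when utility is linear over the stakes involved. The number of agents, their inverse-S weighting functions, and the distribution of the payoff are arbitrary. The group acts as a single inverse-S agent, and the utility possibility set is convex up to free disposal. For smooth weighting we find all Pareto optima: they consist of comonotonic shares and one jackpot. We also prove that competitive equilibria exist for heterogeneous risk seekers, and give the exact existence condition for inverse-S agents without aggregate risk. With concave utility, convexity can fail and welfare maximization is NP-hard.

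*Keywords*: Risk sharing, Inverse-S weighting, Rank-dependent utility, Representative agent, Competitive equilibrium

*JEL codes*: D81, D91, D51, D61

## 1 Introduction

The theory of risk sharing is well developed for two kinds of groups. Risk averters share comonotonically (Landsberger and Meilijson, 1994). Risk seekers gamble until one of them holds everything (Lauzier, Lin, Wakker, and Wang, 2026, henceforth LLWW). The typical subject in experiments is of neither kind. Her probability weighting function is concave for small probabilities and convex for large ones (Tversky and Kahneman, 1992), so she wants both lottery tickets and insurance. Neither averaging two allocations nor randomizing between them need benefit her, and the usual convexity arguments fail.

LLWW call for a theory of risk sharing among such inverse-S agents. They show that the symmetric jackpot is Pareto optimal when agents are identical and sufficiently numerous and utility is linear over the stakes. They leave open the description of all Pareto optima, the convexity of the utility possibility set, the treatment of heterogeneous agents, and the existence of equilibria. Existence is left open even for heterogeneous risk seekers under expected utility.

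We keep linear utility and drop the other restrictions. Our main result (Theorem 1) says that, for any welfare weights, a group of inverse-S agents evaluates every total payoff as one inverse-S agent would. Her weighting function is the sup-convolution of the members' functions. Risk sharing then becomes a linear program, and every Pareto optimum maximizes a weighted sum of utilities (Theorem 2). Theorem 3 gives the optimal allocations explicitly.

Theorem 4 proves the existence of competitive equilibria that LLWW conjectured for risk seekers, and extends it to inverse-S agents who come in large enough groups. Theorem 5 shows that, without aggregate risk, an inverse-S market has an equilibrium exactly when no agent is too rich. Theorem 6 shows that linear utility cannot simply be dropped: with concave utility, the utility possibility set may be nonconvex and the planner's problem is NP-hard.

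The closest earlier work concerns distortion risk measures, which are our preferences up to a change of sign. The aggregation formula was known when all agents are risk averse (Jouini, Schachermayer, and Touzi, 2008) and when all are risk seeking (Ghossoub, Ren, and Wang, 2024b). Ghossoub, Ren, and Wang (2024a) treat identical inverse-S agents who are restricted to counter-monotonic allocations. Their 2025 paper combines risk averters and risk seekers and solves special cases. Their 2026 paper proves convexity of the frontier when attitudes are all of one kind, and for two agents facing a Bernoulli risk or with one using a quantile. It also gives a counterexample for nonnegative losses. Liu, Liu, and Teng (2025) solve the unconstrained problem for a special piecewise linear inverse-S family, where the optimum mixes comonotonic and counter-monotonic sharing. They name general inverse-S functions as the next problem, and Corollary 1 solves it for bounded risks.

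For strictly concave utility, Beissner, Boonen, and Ghossoub (2024) treat two agents without aggregate risk. Xia and Zhou (2016) and Jin, Xia, and Zhou (2019) construct comonotonic equilibria under joint restrictions on weighting and the total payoff.

Our proof of Theorem 1 uses a quantile inequality of Embrechts, Liu, and Wang (2018). The new step is to majorize the agents' weighting functions so that a continuum of these inequalities can be added without slack. Proofs are in Appendices A and B.

## 2 Model setting

We use the setting of LLWW. There are $n$ agents, indexed by $[n]=\{1,\dots,n\}$, and a probability space $(\Omega,\mathcal F,\mathbb P)$. The total payoff $X\in L^\infty_+$ has essential supremum $\bar x>0$. An *allocation* is a vector $\mathbf X=(X_1,\dots,X_n)$ in $(L^\infty_+)^n$ with sum $X$. A *jackpot allocation* has at most one nonzero component in each state. Equalities between random variables hold almost surely, and "increasing" is meant in the weak sense. External randomization is available throughout.

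**Assumption ER.** Some standard uniform random variable is independent of $X$.

For a continuous $g:[0,1]\to\mathbb R$ with $g(0)=0$, write
$$\rho_g(Y)=\int_0^\infty g(\mathbb P(Y>t))\,dt,\qquad Y\in L^\infty_+ .$$
Agent $i$ has rank-dependent utility $\mathcal U_i(Y)=\rho_{w_i}(u_i(Y))$ (Quiggin, 1982). Both $u_i$ and $w_i$ are continuous and strictly increasing, with $u_i(0)=w_i(0)=0$ and $w_i(1)=1$.

A continuous function on $[0,1]$ is *cavex* if, for some $\pi\in[0,1]$, it is concave on $[0,\pi]$ and convex on $[\pi,1]$. This includes concave and convex functions. It is *regular* if, in addition, it is $C^2$ on $(0,1)$ and the concavity and convexity are strict. Infinite slopes at $0$ and $1$ are allowed. Every nonlinear cavex function that is analytic on $(0,1)$ is regular, which covers the usual parametric inverse-S families.

**Assumption IS.** For each $i$, $u_i(x)=x$ on $[0,\bar x]$, and $w_i$ is cavex with inflection point $\pi_i$.

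**Assumption IS-R.** Assumption IS holds and each $w_i$ is regular.

Under Assumption IS, $\mathcal U_i=\rho_{w_i}$ is a dual utility (Yaari, 1987).

**Pareto optimality.** An allocation is *Pareto optimal* if no other allocation makes some agent better off and none worse off. For $\lambda\in\mathbb R^n_+\setminus\{0\}$, it is *$\lambda$-optimal* if it maximizes $\sum_i\lambda_i\mathcal U_i(X_i)$. The set $\mathrm{UPS}(X)$ of attainable utility vectors is compact under Assumption ER (LLWW, Lemma 3). Its free-disposal hull is $\mathrm{UPS}^-(X)=\mathrm{UPS}(X)-\mathbb R^n_+$.

**Competitive equilibria.** Let the endowments $(\xi_1,\dots,\xi_n)$ be an allocation. An *equilibrium* is an allocation $\mathbf X$ and a probability measure $Q\ll\mathbb P$ such that each $X_i$ maximizes $\mathcal U_i(Y)$ subject to $0\le Y\le X$ and $\mathbb E^Q[Y]\le\mathbb E^Q[\xi_i]$. This is the bounded equilibrium of LLWW.

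## 3 Aggregation of inverse-S agents

### 3.1 Layers and plans

A payoff $Y$ is a stack of layers $\mathbf 1_{\{Y>t\}}$. Its *layer measure* $\nu_Y$ on $(0,1]$ is the image of Lebesgue measure on $[0,\operatorname{ess\,sup}Y)$ under $t\mapsto\mathbb P(Y>t)$. Then $\rho_g(Y)=\int g\,d\nu_Y$, and $q_Y(r)=\nu_Y((r,1])$ is the decreasing quantile function of $Y$.

A layer of probability $r$ can be raffled off with winning probabilities $p_1,\dots,p_n$ that sum to $r$. Write $|p|=\sum_ip_i$ and $D=\{p\in\mathbb R^n_+:|p|\le1\}$. The best raffle is worth
$$W_\lambda(r)=\max\Big\{\sum_{i=1}^n\lambda_iw_i(p_i):p\in D,\ |p|=r\Big\},\qquad r\in[0,1].$$
This function is continuous. Let $M_\lambda$ be the closed set of points $p\in D$ that attain $W_\lambda(|p|)$.

**Definition 1.** A *plan* is a Borel measure $\kappa$ on $D$ whose image under $p\mapsto|p|$ is $\nu_X$. Its utility vector $v(\kappa)$ has components $\int w_i(p_i)\,d\kappa$. It is *$\lambda$-optimal* if it is concentrated on $M_\lambda$.

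Plans form a convex, weak\* compact set. By measurable selection,
$$\max_\kappa\ \lambda\cdot v(\kappa)=\rho_{W_\lambda}(X),\tag{1}$$
and the maximizers are the $\lambda$-optimal plans.

### 3.2 Aggregation theorem

It is not evident that (1) bounds the planner's value in either direction. An agent values her layers additively only when the events on which she wins them are nested. Moreover, an allocation may split a single layer among several winners.

**Theorem 1 (Aggregation).** Suppose that Assumptions ER and IS hold. For every $\lambda\in\mathbb R^n_+\setminus\{0\}$, the function $W_\lambda$ is cavex, and
$$\max_{\mathbf X}\ \sum_{i=1}^n\lambda_i\rho_{w_i}(X_i)=\rho_{W_\lambda}(X).\tag{2}$$

**Proof sketch of Theorem 1.** In an optimal raffle, at most one agent is in her convex range. Once such an agent appears, $W_\lambda$ is convex from there on. Hence $W_\lambda$ is cavex, and it is a mixture of functions that put weight only on a top and a bottom window of ranks. We construct majorants of the $\lambda_iw_i$ that are mixtures of matching windows. The inequality of Embrechts, Liu, and Wang, applied window by window, gives "$\le$". The structure of the optimal raffles also lets us nest each agent's winning events, which gives "$\ge$".

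**Example 1.** The formula depends on the shape of the weighting. Let $X=1$, and let three agents have the S-shaped function $w(p)=\min\{1,(3p-1)_+\}$. Then $W_{(1,1,1)}(1)=1$. Giving $1/2$ each to a randomly chosen pair yields total utility $3/2$. A small perturbation makes $w$ strictly increasing and preserves the gap.

Translation turns Theorem 1 into a result for arbitrary lower bounds, or for no bounds. Extend $\rho_g$ to $L^\infty$ by $\rho_g(Y)=\rho_g(Y+c)-cg(1)$ for large $c$.

**Corollary 1.** Let $w_1,\dots,w_n$ be cavex, let $W=W_{(1,\dots,1)}$, and let $X\in L^\infty$ satisfy Assumption ER. Consider $\sum_i\rho_{w_i}(X_i)$ over all $X_1,\dots,X_n\in L^\infty$ with sum $X$. If $W(1)=1$, its maximum is $\rho_W(X)$. Otherwise it is unbounded above.

The dual $1-w(1-p)$ of a cavex function is cavex. Corollary 1 therefore computes the inf-convolution of inverse-S distortion risk measures. For two agents, the finiteness criterion is due to Ghossoub, Ren, and Wang (2025).

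## 4 Pareto-optimal allocations

### 4.1 The utility possibility set

**Theorem 2 (Pareto optimality).** Suppose that Assumptions ER and IS hold. Then
$$\mathrm{UPS}^-(X)=\{v(\kappa):\kappa\text{ is a plan}\}-\mathbb R^n_+,$$
and this set is convex. For an allocation $\mathbf X$, the following are equivalent:

(i) $\mathbf X$ is Pareto optimal;

(ii) $\mathbf X$ is $\lambda$-optimal for some $\lambda$;

(iii) $\sum_i\lambda_i\rho_{w_i}(X_i)=\rho_{W_\lambda}(X)$ for some $\lambda$.

Under Assumption IS-R, they are also equivalent to:

(iv) for some $\lambda$ and some $\lambda$-optimal plan $\kappa$, we have $q_{X_i}(r)=\kappa\{p:p_i>r\}$ for all $i$ and $r$.

### 4.2 The form of optimal allocations

Let Assumption IS-R hold. Agents with zero weight receive nothing, so take $\lambda$ with positive components and put $g_i=\lambda_iw_i$. For $\mu\ge0$, let $a_i(\mu)$ be the maximizer of $g_i(p)-\mu p$ over $[0,\pi_i]$, and set $a_i(\infty)=0$. This is the winning probability that agent $i$ would buy at price $\mu$ within her concave range. Each $a_i$ is continuous and decreasing. Write $a=\sum_ia_i$.

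Lemma 2 provides constants $m\ge0$ and $r^*=a(m)\le1$ such that every $p\in M_\lambda$ is of one of two kinds.

- A *lottery point* has $|p|\le r^*$ and $p_i=a_i(\mu)$ for all $i$, for some $\mu\in[m,\infty]$. Let $\mu(p)$ be the least such $\mu$.
- A *residual point* has $|p|\ge r^*$ and exactly one agent $k=k(p)$ with $p_k>\pi_k$. All others have $p_j=a_j(\mu(p))$, where $\mu(p)=g_k'(p_k)\in[m,\infty]$.

In both cases define the *cutoff* $c(p)=a(\mu(p))$. The notation $k(p)=i$ always implies that $p$ is residual.

Take a uniform random variable $V$ with $X=q_X(V)$, so that small $V$ means a good state. Draw a winner $I\in[n]$ such that
$$\mathbb P(V<a(\mu),\ I=i)=a_i(\mu)\qquad\text{for all }\mu\ge m,\ i\in[n].\tag{3}$$
Given a $\lambda$-optimal plan $\kappa$, set
$$X_i^\kappa=J\,\mathbf 1_{\{I=i\}}+R_i,\qquad J=\kappa\{c(p)>V\},\qquad R_i=\kappa\{k(p)=i,\ c(p)\le V<|p|\}.\tag{4}$$
Thus a layer goes to the winner in states better than its cutoff. In its remaining states it goes to its residual claimant.

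**Theorem 3 (Shares and a jackpot).** Suppose that Assumptions ER and IS-R hold.

(i) For every $\lambda$-optimal plan $\kappa$, formula (4) defines a $\lambda$-optimal allocation with the marginals in Theorem 2(iv).

(ii) Every Pareto-optimal allocation has the form
$$X_i=l_i(T)+T\,\mathbf 1_{B_i},\qquad i\in[n],$$
where $T\ge0$ is a random variable, $B_1,\dots,B_n$ are disjoint events, and $l_1,\dots,l_n$ are nonnegative, continuous and decreasing.

The shares $l_i(T)$ are comonotonic, and the terms $T\mathbf 1_{B_i}$ form a jackpot allocation. By compactness, every allocation is weakly dominated by one of this form. This is the inverse-S counterpart of the comonotonic and counter-monotonic improvement theorems. Since the $l_i$ decrease, a larger jackpot comes with smaller shares for the losers. In (4), a loser can therefore be worst off in the best aggregate states.

**Example 2.** Let $w_1(p)=\sqrt p$, $w_2(p)=p^2$ and $\lambda=(3/4,1)$. Let $X$ equal $0,1,2$ with probabilities $3/16,5/16,1/2$. The two layers have probabilities $1/2$ and $13/16$, with optimal raffles $(1/2,0)$ and $(1/16,3/4)$. Formula (4) gives the outcomes $(0,0),(0,1),(1,1),(2,0)$ with probabilities $3/16,5/16,7/16,1/16$. This allocation is neither comonotonic nor counter-monotonic.

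## 5 Competitive equilibria

Let $\bar w_i$ be the concave envelope of $w_i$. Let $\beta_i$ be the largest $p$ such that $w_i=\bar w_i$ on $[0,p]$.

### 5.1 Existence

**Theorem 4 (Existence).** Suppose that Assumption ER holds, each $u_i$ is convex, and each $\bar w_i$ has a positive left derivative at $1$. Suppose that, for each $i$, at least $1/\beta_i$ agents (counting $i$) have the preferences and endowment of agent $i$. Then an equilibrium with a jackpot allocation exists.

If $w_i$ is concave, then $\beta_i=1$ and the condition on groups is void. In particular, heterogeneous risk-seeking expected utility agents have an equilibrium for every $X$ and all endowments. LLWW proved this for identical agents, for two agents, and for proportional endowments under a no-ties condition.

### 5.2 No aggregate risk

For identical agents and constant $X=x$, LLWW show that an equilibrium exists if $\mathbb E[\xi_i]\le\beta_ix$ for all $i$. They ask what happens when one agent is richer. For regular weighting, their condition is necessary as well as sufficient, even with heterogeneous agents.

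**Theorem 5 (Wealth threshold).** Suppose that Assumptions ER and IS-R hold, $X=x$ is constant, all $\beta_i$ are positive, and at least two endowments are nonzero. An equilibrium exists if and only if $\mathbb E[\xi_i]\le\beta_ix$ for all $i$. Its price is then $\mathbb P$.

A richer agent demands a positive floor, whereas every other agent with positive wealth demands a chance of winning all of $x$. No price reconciles the two. For the Tversky–Kahneman function with parameter $0.71$, the threshold is about $13\%$ of total wealth. The second welfare theorem thus fails at every Pareto optimum that has two nonzero components and gives some agent more than this share in expectation.

## 6 Concave utility

If $(1-\varepsilon)x\le u_i(x)\le x$ on $[0,\bar x]$ for all $i$, the maximizers in (2) attain at least a fraction $1-\varepsilon$ of the optimal welfare. Exact results are a different matter. Let $w_0$ be the piecewise linear cavex function through $(0,0)$, $(1/2,3/5)$, $(3/4,3/4)$ and $(1,1)$. For $c>0$, let $u^{(c)}(x)=\min\{x,(c+x)/2\}$.

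**Theorem 6 (Concave utility).** Suppose that Assumption ER holds and all agents have weighting function $w_0$.

(i) Let $n=3$, $X=2$, and $u_i=u^{(1)}$ for all $i$. Neither $\mathrm{UPS}(X)$ nor $\mathrm{UPS}^-(X)$ is convex. No Pareto optimum that weakly dominates the equal split is $\lambda$-optimal for any $\lambda$.

(ii) Given positive integers $c_1,\dots,c_n$, let $u_i=u^{(c_i)}$ and $X=\frac12\sum_ic_i$. It is NP-hard to decide whether some allocation has $\sum_i\mathcal U_i(X_i)\ge\frac65X$.

The economy in (i) satisfies Assumption H-RDU of LLWW, so their question about convexity has a negative answer in general. The obstruction is that concave utility determines the sizes of the prizes that agents want, and these prizes must fit together in every state. This is a problem of joint mixability (Wang and Wang, 2016), whose computational hardness was shown by Haus (2015).

## 7 Conclusion

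With linear utility and payoffs bounded below, risk sharing among heterogeneous inverse-S agents has a complete solution. There is a representative agent of the same type, welfare weights generate all Pareto optima, and for regular weighting the optima have an explicit form. Markets need not deliver them, since concentrated wealth can rule out equilibrium.

Three problems remain open. With aggregate risk, we have only a sufficient condition for equilibrium. We do not treat allocations bounded above, as in pure cost sharing. For concave utility, Theorem 6 rules out a general efficient solution unless P = NP, but particular parametric families may be tractable.

# Appendices

## A Four lemmas

For $0\le a\le s\le1$, define the *window function*
$$\phi_{a,s}(p)=\min\{p,a\}+(p-1+s-a)_+ .$$
Then $\rho_{\phi_{a,s}}(Y)=\int_0^aq_Y+\int_{1-s+a}^1q_Y$. After subtracting means, the first lemma is a case of Theorem 1 of Embrechts, Liu, and Wang (2018). We include a short proof.

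**Lemma 1.** If $a_1,\dots,a_n\ge0$ and $a=\sum_ia_i\le s\le1$, then every allocation satisfies $\sum_i\rho_{\phi_{a_i,s}}(X_i)\le\rho_{\phi_{a,s}}(X)$.

*Proof.* Let $A_i$ be an event of probability $a_i$ on which $X_i$ takes its largest values. Let $E$ be an event of probability $s-a$ on which $X$ takes its smallest values. The space is atomless, so some event $F$ of probability $s$ contains $E$ and all $A_i$.

The integral of $X_i$ over $F\setminus A_i$ is at least its integral over its lowest $s-a_i$ ranks. Hence $\rho_{\phi_{a_i,s}}(X_i)\le\mathbb E[X_i\mathbf 1_F]$. The integral of $X$ over $F\setminus E$ is at most its integral over its highest $a$ ranks. Hence $\mathbb E[X\mathbf 1_F]\le\rho_{\phi_{a,s}}(X)$. Sum over $i$. ∎

In Lemmas 2–4, $g_1,\dots,g_n$ are increasing regular functions vanishing at $0$. Put $G(p)=\sum_ig_i(p_i)$. Define $W$, $M$ and $a_i$ as in the main text, with $g_i$ in place of $\lambda_iw_i$. Since $g_i'>\mu$ exactly on the part $(0,a_i(\mu))$ of $(0,\pi_i)$,
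$$g_i(p)=\int_0^\infty\min\{p,a_i(\mu)\}\,d\mu,\qquad p\le\pi_i.\tag{5}$$

**Lemma 2.** There are $m\in[0,\infty)$ and $r^*=a(m)\le1$ with the following properties.

(i) Every point of $M$ is a lottery point or a residual point, as defined in Section 4.2.

(ii) For $r\le r^*$, $W(r)=mr+\int_m^\infty\min\{r,a(\mu)\}\,d\mu$.

(iii) On $[r^*,1]$, $W$ is strictly convex with slope at least $m$.

(iv) If $p,p'$ are residual points and $|p|<|p'|$, then $\mu(p)<\mu(p')$.

*Proof.* Let $p\in M\setminus\{0\}$. Transfers between two coordinates show that $g_i'(p_i)$ has a common value $\mu$ on the positive coordinates, and that $g_j'(0)\le\mu$ on the others. The value $\mu=\infty$ can occur only if some coordinate equals $1$. Hence $p_j=a_j(\mu)$ whenever $p_j\le\pi_j$. Two coordinates cannot both exceed their inflection points, because $G$ would be strictly convex along a transfer between them. Call $p$ *residual* if one coordinate $k$ does, and a *lottery point* otherwise. A residual point satisfies $a(\mu)<|p|$.

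Let $p$ be residual with $|p|=r$. Changing only $p_k$ gives
$$W(r')\ge W(r)+g_k(p_k+r'-r)-g_k(p_k)>W(r)+\mu(r'-r)\tag{6}$$
for all $r'\in(r,1]$, and for $r'<r$ close to $r$.

We claim that no lottery point $z\in M$ has $|z|=r'>r$. Such a point would equal $(a_i(\mu'))_i$ with $a(\mu')>a(\mu)$, so $z_i\ge a_i(\mu)$ for all $i$. Choose $z''$ coordinatewise between $(a_i(\mu))_i$ and $z$ with $|z''|=r$. The slope of $g_i$ on $[a_i(\mu),\pi_i]$ is at most $\mu$. Therefore
$$G(z)\le G(z'')+\mu(r'-r)\le W(r)+\mu(r'-r),$$
which contradicts (6).

Let $r^*$ be the infimum of $|p|$ over residual points, or $1$ if there are none. Maximizers are lottery points below $r^*$ and residual above $r^*$. Since $M$ is closed, there is also a lottery point at $r^*$. Thus $r^*\le\sum_i\pi_i=a(0)$.

By (6), $W$ has a strict local supporting line at every point of $(r^*,1)$. So $W$ minus an affine function has no local maximum there, and $W$ is strictly convex on $[r^*,1]$. By (6) again, the multiplier of a residual point $p$ is a subgradient of this restriction at $|p|$. This gives (iv).

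Every residual point satisfies $a(\mu(p))\le r^*$. This is clear if $|p|=r^*$. Otherwise, take residual $p'$ with $r^*<|p'|<|p|$. Then $a(\mu(p))\le a(\mu(p'))<|p'|$, and we let $|p'|\downarrow r^*$.

Put $m=\inf\{\mu\ge0:a(\mu)\le r^*\}$. It is finite: use $a(\mu)\to0$ if $r^*>0$, and the preceding paragraph if $r^*=0$. By continuity, $a(m)=r^*$. All multipliers are at least $m$, which completes (i) and (iii).

Finally, for $r=a(\mu)$ with $\mu\ge m$, we have $W(r)=\sum_ig_i(a_i(\mu))$. Sum (5), using that all the $a_i$ decrease, to obtain (ii). ∎

For $\mu\ge m$, let $b(\mu)$ be the length of $\{r\in(r^*,1):W'(r)>\mu\}$, and put $s(\mu)=a(\mu)+b(\mu)$. By Lemma 2(iii), $b$ is continuous and decreases from $1-r^*$ to $0$. Hence $s\le1$. Parts (ii) and (iii) give
$$W(r)=mr+\int_m^\infty\phi_{a(\mu),s(\mu)}(r)\,d\mu,\qquad r\in[0,1].\tag{7}$$

**Lemma 3.** For each $i$ and all $p\in[0,1]$,
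$$g_i(p)\le\hat g_i(p):=mp+\int_m^\infty\phi_{a_i(\mu),s(\mu)}(p)\,d\mu .$$

*Proof.* Put $r_i(\mu)=1-b(\mu)-\sum_{j\ne i}a_j(\mu)$, so that
$$\phi_{a_i(\mu),s(\mu)}(p)=\min\{p,a_i(\mu)\}+(p-r_i(\mu))_+ .$$
The function $r_i$ is continuous and increases from $r_i(m)=a_i(m)$ to $1$. For $p\le a_i(m)$, (5) gives $\hat g_i(p)=g_i(p)$.

Any $p\in[a_i(m),1)$ equals $r_i(\mu)$ for some finite $\mu\ge m$. From the definition of $\hat g_i$, from (7), and from (5), respectively,
$$\begin{aligned}
\hat g_i(p)&=m\,r_i(\mu)+\int_m^\infty a_i(t)\,dt+\int_m^\mu\big(r_i(\mu)-r_i(t)\big)\,dt,\\
W(1-b(\mu))&=m(1-b(\mu))+\int_m^\infty a(t)\,dt+\int_m^\mu\big(b(t)-b(\mu)\big)\,dt,\\
g_j(a_j(\mu))&=m\,a_j(\mu)+\int_m^\infty a_j(t)\,dt-\int_m^\mu\big(a_j(t)-a_j(\mu)\big)\,dt.
\end{aligned}$$
Consequently,
$$\hat g_i(p)=W(1-b(\mu))-\sum_{j\ne i}g_j(a_j(\mu)).$$
Since $p+\sum_{j\ne i}a_j(\mu)=1-b(\mu)$, the definition of $W$ shows that this is at least $g_i(p)$. The case $p=1$ follows because $g_i$ is continuous and $\hat g_i$ is increasing. ∎

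**Lemma 4.** Under Assumption ER, random variables $V$ and $I$ as in (3) exist. For every plan $\kappa$ concentrated on $M$, formula (4) defines an allocation with $q_{X_i^\kappa}(r)=\kappa\{p_i>r\}$.

*Proof.* Split the external uniform variable into two independent ones. Use the first to break ties in $X$ and obtain $V$.

Define $\alpha_i$ on $[0,r^*]$ by $\alpha_i(a(\mu))=a_i(\mu)$ for $\mu\in[m,\infty]$. These functions are well defined and increasing, and they sum to the identity. So they are Lipschitz, and their derivatives sum to $1$ almost everywhere. Use the second uniform variable to draw $I$ with $\mathbb P(I=i\mid V)=\alpha_i'(V)$ on $\{V<r^*\}$, and arbitrarily elsewhere. Then (3) holds.

For $p\in M$, define
$$A_i(p)=\begin{cases}\{V<|p|\}\setminus\{V<c(p),\ I\ne i\}&\text{if }k(p)=i,\\ \{V<c(p),\ I=i\}&\text{otherwise.}\end{cases}$$
These events partition $\{V<|p|\}$, and $\mathbb P(A_i(p))=p_i$ by (3). Formula (4) says that $X_i^\kappa=\int\mathbf 1_{A_i(p)}\,d\kappa$. Therefore
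$$\sum_iX_i^\kappa=\kappa\{|p|>V\}=q_X(V)=X.$$

For fixed $i$, the events $A_i(p)$ are nested. Those of the second kind increase with $c(p)$ and lie in $\{V<r^*,I=i\}$. Those of the first kind contain this event. They are nested among themselves because, by Lemma 2(iv), $|p|<|p'|$ implies $c(p)\ge c(p')$.

The indicators $\mathbf 1_{A_i(p)}$ are thus comonotonic, and their quantile functions add. Hence $q_{X_i^\kappa}(r)=\int\mathbf 1_{\{p_i>r\}}\,d\kappa$. ∎

## B Proofs

### B.1 Proofs of results in Section 3

*Proof of Theorem 1.* Put $g_i=\lambda_iw_i$, and first suppose that each $g_i$ is regular. By Lemma 2, $W$ is cavex. For any allocation, Lemma 3, Tonelli's theorem, Lemma 1 and (7) give
$$\begin{aligned}
\sum_i\rho_{g_i}(X_i)&\le\sum_i\rho_{\hat g_i}(X_i)=m\,\mathbb E[X]+\int_m^\infty\sum_i\rho_{\phi_{a_i(\mu),s(\mu)}}(X_i)\,d\mu\\
&\le m\,\mathbb E[X]+\int_m^\infty\rho_{\phi_{a(\mu),s(\mu)}}(X)\,d\mu=\rho_W(X).
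\end{aligned}$$
Lemma 4 and (1) show that the bound is attained.

In general, $g_i$ is the integral of a nonnegative function that decreases on $(0,\pi_i)$ and increases on $(\pi_i,1)$. Approximate this function in $L^1$ by positive $C^1$ functions that are strictly monotone on those intervals. This exhibits $g_i$ as a uniform limit of increasing regular functions.

Changing each $g_i$ by at most $\varepsilon$ changes $W$ by at most $n\varepsilon$, and each side of (2) by at most $n\varepsilon\bar x$. Uniform limits of cavex functions are cavex, as one sees by passing to a convergent subsequence of inflection points. The maximum is attained because $\mathrm{UPS}(X)$ is compact. ∎

*Proof of Corollary 1.* Let $c$ be large. By Theorem 1, the maximum subject to $X_i\ge-c$ for all $i$ equals
$$\rho_W(X+nc)-nc=\rho_W(X)+nc\,(W(1)-1).$$
Since $W(1)\ge1$, the result follows as $c\to\infty$. ∎

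### B.2 Proofs of results in Section 4

If $\lambda_i=0$, then $X_i=0$ in every $\lambda$-optimal allocation and $p_i=0$ on $M_\lambda$. Otherwise a transfer to an agent with positive weight would strictly raise the objective. We drop such agents whenever we apply Lemmas 2–4.

*Proof of Theorem 2.* The set $\Lambda$ of utility vectors of plans is convex and compact. By (1), (2) and separation, $\mathrm{UPS}(X)\subseteq\Lambda-\mathbb R^n_+$.

For the converse, first let the $w_i$ be regular. A maximal point $v(\kappa)$ of $\Lambda$ is supported by some nonzero $\lambda\ge0$. Then $\kappa$ is $\lambda$-optimal, and Lemma 4 gives $v(\kappa)\in\mathrm{UPS}(X)$. Hence $\Lambda\subseteq\mathrm{UPS}^-(X)$. The general case follows by the approximation in Appendix B.1, because $\mathrm{UPS}^-(X)$ is closed.

A supporting hyperplane now gives (i)⇒(ii). For (ii)⇒(i), an allocation that weakly dominates a $\lambda$-optimal one is itself $\lambda$-optimal. The two give equal utility to agents with positive weight, and nothing to the others. Theorem 1 gives (ii)⇔(iii), and (1) gives (iv)⇒(iii).

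It remains to prove (ii)⇒(iv) under Assumption IS-R. Let $\mathbf X$ be $\lambda$-optimal and put $g_i=\lambda_iw_i$. The $n$-tuples of marginals of $\lambda$-optimal plans, restricted to $(0,1]$, form a convex weak\* compact set. Suppose that $(\nu_{X_1},\dots,\nu_{X_n})$ is not in it. Then there are $h_i\in C[0,1]$ with $h_i(0)=0$ such that, with $H(p)=\sum_ih_i(p_i)$,
$$\sum_i\rho_{h_i}(X_i)>\max_{\kappa\ \lambda\text{-optimal}}\int H\,d\kappa.\tag{8}$$

The set $\{g_i''\ne0\}$ is open and dense in $(0,1)$. Approximate $h_i$ uniformly by a piecewise linear function with corners in this set, and round the corners. We may thus assume that $h_i$ is $C^2$ and that $h_i''$ has compact support in $\{g_i''\neq0\}$. Then $g_i+\varepsilon h_i$ is regular for small $\varepsilon>0$.

Adding a common linear function $Lp$ makes all these functions increasing, and adds $L\,\mathbb E[X]$ to both sides of (2). So the inequality proved in Appendix B.1 applies to them. It gives a plan $\kappa_\varepsilon$ with
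$$\rho_W(X)+\varepsilon\sum_i\rho_{h_i}(X_i)\le\int(G+\varepsilon H)\,d\kappa_\varepsilon .$$
Since $\int G\,d\kappa_\varepsilon\le\rho_W(X)$, we obtain $\sum_i\rho_{h_i}(X_i)\le\int H\,d\kappa_\varepsilon$ and $\int G\,d\kappa_\varepsilon\to\rho_W(X)$. A limit point of $\kappa_\varepsilon$ as $\varepsilon\downarrow0$ is therefore $\lambda$-optimal and contradicts (8). ∎

*Proof of Theorem 3.* Part (i) follows from Lemma 4, (1) and (2). For (ii), let $\mathbf X$ be Pareto optimal and take $\kappa$ from Theorem 2(iv). We show that $\mathbf X^\kappa$ lies on $n+1$ curves, and that its marginals force $\mathbf X$ onto the same curves.

*Step 1: the curves.* For $\tau\in[0,\bar x]$, let $\kappa_\tau$ consist of the first $\tau$ units of mass of $\kappa$ in order of increasing $\mu(p)$, with ties split proportionally. Put
$$l_i(\tau)=(\kappa-\kappa_\tau)\{k(p)=i\}.$$
Each $l_i$ is continuous and decreasing, $l_i(\bar x)=0$, and $\tau+\sum_il_i(\tau)$ is increasing. Write $l=(l_1,\dots,l_n)$, and let $\Gamma$ be the set of all points $l(\tau)$ and $l(\tau)+\tau e_i$, where $e_i$ is the $i$th unit vector.

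We have $\mathbf X^\kappa\in\Gamma$. If $V<r^*$, the set $\{c(p)>V\}$ is an initial segment of the order, of mass $J$, and $R_i=l_i(J)$. If $V\ge r^*$, then $J=0$. By Lemma 2(iv), the residual points with $|p|>V$ are exactly the residual points in some final segment. So $(R_1,\dots,R_n)=l(\tau)$ for some $\tau$.

*Step 2: a pointwise inequality.* Let $\chi_\tau(z)=\min\{z_+,\tau\}$. For $z\in\mathbb R^n$,
$$\chi_\tau\Big(\sum_iz_i\Big)\le\sum_i\chi_\tau(z_i).\tag{9}$$
For $\tau>0$, equality holds exactly in the following cases:

- (a) $z\le0$;
- (b) $z\ge0$ and $\sum_iz_i\le\tau$;
- (c) at most one coordinate is positive and $\sum_iz_i\ge\tau$.

To check this, consider whether the right side of (9) is $0$, lies strictly between $0$ and $\tau$, or equals $\tau$.

For $y\in\Gamma$ and every $\tau$, the vector $z=y-l(\tau)$ gives equality. Indeed, if $y$ has parameter $\sigma\le\tau$, the monotonicity properties in Step 1 give (b). If $\sigma>\tau$, they give (a) when $y=l(\sigma)$, and (c) when $y=l(\sigma)+\sigma e_i$.

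At $z=\mathbf X-l(\tau)$, the expected gap in (9) depends only on the distributions of $X_1,\dots,X_n$ and $X$. It vanishes for $\mathbf X^\kappa$, hence also for $\mathbf X$. Using a countable dense set of $\tau$ and continuity, we find that almost surely $\mathbf X-l(\tau)$ gives equality for all $\tau$.

*Step 3: conclusion.* Fix such a realization $y$ of $\mathbf X$. Condition (b) holds at $\tau=\bar x$. Let $T$ be the least $\tau\ge0$ at which it holds; this is a measurable function of $y$. If $T=0$, then $y=l(0)$. Otherwise (a) or (c) holds at each $\tau\in(0,T)$, and therefore at $T$, since these conditions are closed. Conditions (a) and (b) together give $y=l(T)$. Conditions (b) and (c) together give $y=l(T)+Te_i$ for some $i$. ∎

### B.3 Proofs of results in Section 5

*Proof of Theorem 4.* We use Bewley's (1972) theorem in the following form (see Mas-Colell and Zame, 1991, Section 8). Let $\gamma$ be a finite nonzero measure. Let finitely many consumers have concave, strictly monotone, Mackey continuous utilities on $L^\infty_+(\gamma)$, and nonnegative endowments summing to $1$. Then there is a quasi-equilibrium with a nonzero price $\zeta\in L^1_+(\gamma)$.

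It is in fact an equilibrium. Some consumer has positive income and therefore optimizes. This forces $\zeta>0$ almost everywhere, so a consumer with zero income can afford only $0$.

*Step 1: a market for winning probabilities.* Let $\gamma$ be the distribution of $X$ restricted to $(0,\infty)$. Extend $\bar w_i$ linearly beyond $1$ with its left derivative, and set
$$\Phi_i(f)=\int_0^{\bar x}\bar w_i\Big(\int_{(t,\infty)}f\,d\gamma\Big)\,du_i(t),\qquad \omega_i(x)=\frac{\mathbb E[\xi_i\mid X=x]}{x}.$$
Each $\Phi_i$ is concave and strictly monotone. By subadditivity of $\bar w_i$,
$$|\Phi_i(f)-\Phi_i(\tilde f)|\le u_i(\bar x)\,\bar w_i(\|f-\tilde f\|_1),$$
so $\Phi_i$ is Mackey continuous. Take an equilibrium $(f_1,\dots,f_n,\zeta)$ for the endowments $\omega_i$.

Average the $f_i$ within each group of identical agents. By concavity this preserves the equilibrium, and it gives $\int f_i\,d\gamma\le\beta_i$.

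*Step 2: the function $\zeta(x)/x$ is integrable.* Choose $\delta>0$ with $\int_{(\delta,\infty)}f_i\,d\gamma>0$ whenever $f_i\ne0$. Such an agent has positive income, so $f_i$ maximizes $\Phi_i(f)-\eta_i\int\zeta f\,d\gamma$ for some multiplier $\eta_i>0$. The slope of $\bar w_i$ is bounded away from the origin by a finite constant. Thus, for some $C$ and all Borel $B\subseteq(0,\delta]$,
$$\eta_i\int_B\zeta f_i\,d\gamma\le\Phi_i(f_i)-\Phi_i(f_i\mathbf 1_{B^c})\le C\int_Bu_if_i\,d\gamma .$$
Since $\sum_if_i=1$ and $u_i(x)\le xu_i(\delta)/\delta$ on $(0,\delta]$, the ratio $\zeta(x)/x$ is essentially bounded there. It is clearly integrable on $(\delta,\infty)$.

*Step 3: the equilibrium.* Let $dQ/d\mathbb P$ be proportional to $\mathbf 1_{\{X>0\}}\zeta(X)/X$. Choose a partition $(A_i)$ with $\mathbb P(A_i\mid X)=f_i(X)$ on $\{X>0\}$, and put $X_i=X\mathbf 1_{A_i}$. This payoff is affordable. Since $\mathbb P(X_i>0)\le\beta_i$, we have $\mathcal U_i(X_i)=\Phi_i(f_i)$.

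Let $0\le Y\le X$ be affordable, and put $f(x)=\mathbb E[Y\mid X=x]/x$. Then $f$ is affordable in the auxiliary market. Take $A$ with $\mathbb P(A\mid X)=f(X)$ on $\{X>0\}$. Given $X$, the payoff $Y$ lies in $[0,X]$ and has the same mean as $X\mathbf 1_A$. So $Y$ is smaller than $X\mathbf 1_A$ in convex order, as in the counter-monotonic improvement of LLWW. Because $u_i$ is convex and $\bar w_i$ is concave,
$$\mathcal U_i(Y)\le\rho_{\bar w_i}(u_i(Y))\le\rho_{\bar w_i}(u_i(X\mathbf 1_A))=\Phi_i(f)\le\Phi_i(f_i)=\mathcal U_i(X_i).\qquad∎$$

*Proof of Theorem 5.* Put $\theta_i=\mathbb E[\xi_i]/x<1$. At price $\mathbb P$, Jensen's inequality bounds agent $i$'s utility by $x\bar w_i(\theta_i)$. If all $\theta_i\le\beta_i$, the jackpot with winning probabilities $\theta_i$ attains these bounds, so it is an equilibrium.

Conversely, let $(\mathbf X,Q)$ be an equilibrium and put $\psi=dQ/d\mathbb P$. Agents can keep their endowments, so at least two $X_i$ are nonzero and none equals $x$ almost surely. Every agent could therefore use extra money. Budgets bind, and no payoff in $[0,x]$ distributed as $X_i$ is cheaper than $X_i$.

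*Step 1: $Q=\mathbb P$.* Otherwise, some event $C=\{\psi\le\psi_0\}$ has probability strictly between $0$ and $1$. For every $i$,
$$\operatorname*{ess\,inf}_{C}X_i\ge\operatorname*{ess\,sup}_{C^c}X_i .$$
Indeed, if not, we could exchange lower values of $X_i$ on part of $C$ with higher values on an equally likely part of $C^c$. The result $Y$ is distributed as $X_i$, and its cost differs by $\mathbb E[(\psi-\psi_0)(Y-X_i)]<0$.

Summing over $i$ gives
$$x\ge\sum_i\operatorname*{ess\,inf}_CX_i\ge\sum_i\operatorname*{ess\,sup}_{C^c}X_i\ge x,$$
so every $X_i$ is constant. Take $i$ with $X_i=y\in(0,x)$. Since $\beta_i>0$ and $w_i$ is regular, $w_i(p)>p$ for some $p$. Choose $A$ with $\mathbb P(A)=p\ge Q(A)$. For small $\varepsilon>0$, the payoff $y+\varepsilon(\mathbf 1_A-p)$ is affordable and strictly better, a contradiction.

*Step 2: demands.* If $\beta_i<1$, then $\bar w_i$ is affine on $[\beta_i,1]$, and by regularity it exceeds $w_i$ in the interior of that interval. The bound $x\bar w_i(\theta_i)$ is attainable even when $\theta_i>\beta_i$: hold a constant floor, and receive $x$ with probability $\beta_i$.

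So $X_i$ attains the bound. For almost every $t\in(0,x)$, the probability $\mathbb P(X_i>t)$ must then be a point at which $w_i$ touches the supporting line of $\bar w_i$ at $\theta_i$. For $0<\theta_i<\beta_i$, the only such point is $\theta_i$. For $\theta_i\ge\beta_i$, such points are $\beta_i$ and $1$.

It follows that $\mathbb P(X_j=x)>0$ whenever $\theta_j>0$, and that $X_i>0$ almost surely whenever $\theta_i>\beta_i$. Since two endowments are nonzero, $\theta_i>\beta_i$ contradicts market clearing. ∎

### B.4 Proofs of results in Section 6

*Proof of Theorem 6.* For utility $u^{(c)}$ and $S(t)=\mathbb P(Y>t)$,
$$\mathcal U(Y)=\int_0^cw_0(S(t))\,dt+\frac12\int_c^\infty w_0(S(t))\,dt .$$

(i) We have $w_0(p)\le\frac15+\frac45p$, with equality only at $p=1/2$ and $p=1$. Also $\frac12w_0(p)<\frac45p$ for $p>0$. Hence $\mathcal U(Y)\le\frac15+\frac45\mathbb E[Y]$. Equality holds exactly when $Y=1-b\mathbf 1_B$ with $b\in[0,1]$ and $\mathbb P(B)=1/2$, and then $\mathcal U(Y)=1-\frac25b$.

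Total utility is therefore at most $11/5$. Equality requires $\sum_ib_i\mathbf 1_{B_i}=1$, and hence $\sum_ib_i=2$. If all $b_i<1$, every pair of them sums to more than $1$, so no subset sums to $1$. Thus equality forces some $b_i=1$, and that agent has utility $3/5$.

The vector $(3/5,3/5,1)$ and its permutations are attained, by taking $b=(1,1,0)$ and $B_2=B_1^c$. Their convex hull is the triangle
$$\{v:v_i\ge3/5\text{ for all }i,\ \textstyle\sum_iv_i=11/5\}.$$
Its center is not in $\mathrm{UPS}^-(X)$, which proves nonconvexity.

Let $v$ be the utility vector of an allocation that weakly dominates the equal split. Then $v_i\ge2/3>3/5$ for all $i$, so $\sum_iv_i<11/5$. For some $\varepsilon>0$, the point $v+\varepsilon(1,1,1)$ lies in the triangle. For every $\lambda$, one of the vertices thus has a larger weighted sum than $v$.

(ii) We have $w_0(p)\le\frac65p$, with equality exactly for $p\le1/2$. Hence $\mathcal U_i(Y)\le\frac65\mathbb E[Y]$, with equality exactly when $Y\le c_i$ and $\mathbb P(Y>0)\le1/2$. These conditions give $\mathbb E[Y]\le c_i/2$.

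Total utility therefore reaches $\frac65X$ exactly when $X_i=c_i\mathbf 1_{A_i}$ with $\mathbb P(A_i)=1/2$ for all $i$. If such an allocation exists, some subset of the $c_i$ sums to $\frac12\sum_ic_i$. Conversely, given such a subset, a fair coin can choose between it and its complement. The question is thus equivalent to PARTITION, which is NP-complete (Karp, 1972). ∎

## References

Beissner, P., T. Boonen, and M. Ghossoub (2024). (No-)betting Pareto optima under rank-dependent utility. *Mathematics of Operations Research* 49.

Bewley, T. (1972). Existence of equilibria in economies with infinitely many commodities. *Journal of Economic Theory* 4.

Embrechts, P., H. Liu, and R. Wang (2018). Quantile-based risk sharing. *Operations Research* 66.

Ghossoub, M., Q. Ren, and R. Wang (2024a). Counter-monotonic risk allocations and distortion risk measures. arXiv:2407.16099.

Ghossoub, M., Q. Ren, and R. Wang (2024b). Counter-monotonic risk sharing with heterogeneous distortion risk measures. arXiv:2412.00655.

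Ghossoub, M., Q. Ren, and R. Wang (2025). Optimal allocations with distortion risk measures and mixed risk attitudes. arXiv:2510.18236.

Ghossoub, M., Q. Ren, and R. Wang (2026). Pareto optimality for distortion risk measures beyond risk aversion. arXiv:2612.25119.

Haus, U.-U. (2015). Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. *Operations Research Letters* 43.

Jin, H., J. Xia, and X. Y. Zhou (2019). Arrow–Debreu equilibria for rank-dependent utilities with heterogeneous probability weighting. *Mathematical Finance* 29.

Jouini, E., W. Schachermayer, and N. Touzi (2008). Optimal risk sharing for law invariant monetary utility functions. *Mathematical Finance* 18.

Karp, R. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*. Plenum.

Landsberger, M., and I. Meilijson (1994). Co-monotone allocations, Bickel–Lehmann dispersion and the Arrow–Pratt measure of risk aversion. *Annals of Operations Research* 52.

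Lauzier, J.-G., L. Lin, P. Wakker, and R. Wang (2026). Optimal risk sharing, equilibria, and welfare with empirically realistic risk attitudes. arXiv:2401.03328, version of July 2026.

Liu, P., Y. Liu, and H. Teng (2025). Extended convolution bounds on the Fréchet problem: Robust risk aggregation and risk sharing. arXiv:2511.21929.

Mas-Colell, A., and W. Zame (1991). Equilibrium theory in infinite dimensional spaces. In *Handbook of Mathematical Economics*, Vol. IV. North-Holland.

Quiggin, J. (1982). A theory of anticipated utility. *Journal of Economic Behavior and Organization* 3.

Tversky, A., and D. Kahneman (1992). Advances in prospect theory: Cumulative representation of uncertainty. *Journal of Risk and Uncertainty* 5.

Wang, B., and R. Wang (2016). Joint mixability. *Mathematics of Operations Research* 41.

Xia, J., and X. Y. Zhou (2016). Arrow–Debreu equilibria for rank-dependent utilities. *Mathematical Finance* 26.

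Yaari, M. (1987). The dual theory of choice under risk. *Econometrica* 55.
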